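\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\title{Half-Integer Packings of Odd Paths in Multiterminal Networks}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Mathematics of computing~Network flows}
\keywords{odd paths, multiflows, half-integrality, bidirected graphs}

\begin{document}
\maketitle

\begin{abstract}
Consider an undirected network with terminal set $T$ and integer edge capacities. An \emph{odd $T$-path} joins two distinct terminals, has an odd number of edges and repeats no vertex. Schrijver and Seymour determined the value of a maximum fractional packing of such paths for $|T|=2$, but their theorem does not bound the denominators of an optimal packing.

First, we prove that if the total capacity at each non-terminal vertex is even, then some maximum fractional packing of odd $T$-paths is half-integer. This holds for any number of terminals, and half-integrality cannot be improved to integrality.

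Second, for arbitrary integer capacities some maximum packing is quarter-integer. In particular, the system of odd $s$--$t$ path inequalities is totally dual quarter-integral.

Third, the same bounds hold for packings of odd circuits through a prescribed vertex.

All three results follow from a decomposition theorem for bidirected graphs with doubled edges.
\end{abstract}

\section{Introduction}

A \textbf{network} $(G,T,cap)$ consists of an undirected loopless graph $G$, a set $T\subseteq V(G)$ of \textbf{terminals} and capacities $cap\colon E(G)\to\mathbb{Z}_+$. It is \textbf{inner Eulerian} if $cap(\delta(v))$ is even for all $v\in V(G)-T$. A \textbf{$T$-path} is a path, with no repeated vertices, between two distinct terminals; other terminals may lie on it. It is \textbf{odd} if its number of edges is odd. A \textbf{packing} gives non-negative weights to paths so that the total weight on each edge $e$ is at most $cap(e)$. Its \textbf{value} is the sum of the weights. A packing is \textbf{half-integer} (resp.\ \textbf{quarter-integer}) if all weights are multiples of $\frac12$ (resp.\ $\frac14$), and \textbf{maximum} if no fractional packing has a larger value.

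Without the parity restriction, inner Eulerian networks have integer maximum packings, by the theorem of Cherkassky~\cite{Che-77} and Lov\'asz~\cite{Lov-76}. For odd paths and $T=\{s,t\}$, Schrijver and Seymour~\cite{SS-94} proved that the maximum value equals
\begin{equation}\label{eq:SS}
\min_H\ \tfrac12\sum_{v\in V(H)}cap\bigl(\delta(v)-E(H)\bigr),
\end{equation}
where $H$ ranges over the subgraphs that contain $s$ and $t$ but no odd $s$--$t$ path. The question of how fractional an optimal packing must be goes back to their paper; see also~\cite[Sec.~29.11e]{Sch-03}.

Akhmedov and Babenko~\cite{AB-23} answered it for a relaxation. They showed that maximum packings of odd $T$-\emph{walks} can be chosen half-integer in inner Eulerian networks. They obtained the same for odd $T$-\emph{trails} when all capacities are~1. A walk may correct its parity by a detour around an odd circuit, which a path cannot do, so the optimum for paths is smaller in general. We know of no earlier constant bound on the denominators for paths, even for two terminals.

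\subsection{Our results}

\textbf{First}, we determine the fractionality of odd path packing in inner Eulerian networks.

\begin{theorem}[Odd $T$-path packing]\label{thm:main}
Every inner Eulerian network has a maximum packing of odd $T$-paths that is half-integer.
\end{theorem}

Integer packings do not suffice, as was already noted in~\cite[Sec.~3]{SS-94}. For an example with unit capacities, take the complete graph on $\{1,2,3,4\}$, join $t$ to $2$ and $3$, and join $s$ to $1$ and $4$ by paths of length two. The odd $s$--$t$ paths are those using exactly two edges of the complete graph, and any two of them share an edge. Yet the paths through $143$, $412$, $123$ and $432$, with weights $\frac12$, form a packing of value~2.

\textbf{Second}, doubling the capacities removes the parity assumption.

\begin{corollary}
Every network has a quarter-integer maximum packing of odd $T$-paths. In particular, the system $x\ge0$, $x(P)\ge1$ ($P$ an odd $s$--$t$ path) is totally dual quarter-integral. The bound \eqref{eq:SS} is attained by a quarter-integer packing, and by a half-integer one in the inner Eulerian case.
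\end{corollary}

\textbf{Third}, replacing a vertex $r$ by a separate terminal for each of its edges gives the following.

\begin{corollary}
For integer capacities, some maximum packing of odd circuits through a given vertex $r$ is quarter-integer. If $cap(\delta(v))$ is even for all $v\ne r$, then some maximum packing is half-integer.
\end{corollary}

Subdividing edges extends these statements to signed graphs, and hence to even paths. Our proof is existential: we do not claim a polynomial algorithm for finding the packing.

\subsection{Our techniques}

As in~\cite{AB-23}, we double every edge and put signs on the copies to control parity. The new requirement, that no path visits a vertex twice, gives a family of cut conditions at every vertex. Matroid intersection produces signs that satisfy all of them and carry the optimal value (\cref{sec:doubled}).

The main task is then to split the signed graph into simple paths and circuits. For this we change the signs and delete edges as long as possible, and contract tight cuts (\cref{sec:decomp}). The result is a digraph in which the circuits have a restricted form. We destroy its circuits by removing certain pairs of parallel edges, and put each pair back with a Kempe-chain exchange between two paths (\cref{sec:systems}).

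\subsection{Related work}

Integer packings of odd $s$--$t$ paths can be arbitrarily far from the fractional optimum; see~\cite{IS-17}, which proves a tight packing--covering bound for odd trails instead. With vertex capacities, Chekan et al.~\cite{CGH-24} proved the half-integral Erd\H{o}s--P\'osa property for odd paths between two vertex sets. This is an approximate duality, whereas \cref{thm:main} attains the fractional optimum exactly.

Bidirected multiflows were studied by Babenko and Karzanov~\cite{BK-07} and applied to parity in~\cite{AB-23}. Our cut conditions are those of Seymour's theorem on sums of circuits~\cite{Sey-79}, written for a graph with split vertices, and contraction of tight cuts is a standard device in that theory. The skew-symmetric digraph in \cref{lem:acyclic} is also standard~\cite{GK-96}. Apart from the max-flow min-cut theorem, the only result we use is the following theorem of Edmonds~\cite{Edm-70}: \emph{the intersection of the independent set polytopes of two matroids on the same ground set has integer vertices}.

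\section{Strands, pockets and other notation}\label{sec:notation}

We write $Y+w$ for $Y\cup\{w\}$.

\begin{definition}
A \textbf{bidirected graph} $B$ is a loopless multigraph whose half-edges have signs: a \textbf{tail} has sign $+$ and a \textbf{head} has sign $-$. An edge is an \textbf{arc}, a \textbf{sink} or a \textbf{source} if it has one, two or no tails, respectively. The vertices are divided into terminals and a set $I$ of \textbf{inner} vertices. Every inner vertex is required to have as many heads as tails.

A \textbf{strand} is either a path between two terminals that contains no other terminal, or a circuit (possibly of length two) that contains at most one terminal. Wherever a strand has two half-edges at a vertex, their signs must be opposite. A \textbf{decomposition} of $B$ is a partition of its edges into strands.
\end{definition}

Each vertex $w$ has two \textbf{poles}, $w^+$ and $w^-$, and each half-edge is attached to the pole of its sign. The pole opposite to $p$ is $-p$. For a set $U$ of poles, $d(U)$ is the number of edges with exactly one end in $U$. Inside $d$, a vertex stands for both of its poles.

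\begin{definition}
A \textbf{pocket} is a pair $(p,Y)$, where $p$ is a pole of a vertex $w$, called the \textbf{base}, and $Y\subseteq I-w$. Its \textbf{rim} consists of the edges between $Y$ and the vertices outside $Y+w$. Its \textbf{cut} is the cut defined by $Y+p$, and its \textbf{slack} is
\[ s(p,Y):=d(Y+p)-d(\{p\}). \]
The pocket is \textbf{tight} if its slack is $0$ and \textbf{near-tight} if its slack is $2$. The graph is \textbf{feasible} if no slack is negative.
\end{definition}

Equivalently, the slack is the size of the rim, plus the number of edges from $-p$ to $Y$, minus the number of edges from $p$ to $Y$. So it depends only on the underlying graph and on the signs at the base. It is always even. Let $\sigma_e$ be the sign of a rim edge $e$ at its end in $Y$, and let $\tau_e$ be the sum of the two signs of $e$. Since the signs at the vertices of $Y$ sum to zero,
\begin{equation}\label{eq:slack}
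s(w^{\mp},Y)=\sum_{e\text{ in the rim}}(1\pm\sigma_e)\ \pm\sum_{e\text{ inside }Y+w}\tau_e .
\end{equation}

Two operations preserve feasibility and decompositions. \textbf{Switching} an inner vertex exchanges its poles. \textbf{Separating the terminals} turns the poles of each terminal into two terminals and makes all half-edges at terminals tails.

The \textbf{excess} of a strand $C$ on a pocket is the slack computed in $C$ alone. It is even and non-negative. It is zero exactly when one of the following holds:
\begin{itemize}
\item $C$ avoids $Y$;
\item $C$ is a circuit inside $Y+w$;
\item $C$ is \textbf{normal}: it meets $Y$ in one segment, which is joined to $p$ at one end and leaves by a rim edge at the other.
\end{itemize}
For inner $w$, call $C$ \textbf{backward} if its half-edge at $-p$ leads into $Y$ and its half-edge at $p$ does not. Then its excess is at least~2. If the excess equals 2, then $C$ meets $Y$ in one segment, running from $-p$ to a rim edge.

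In a decomposition, each slack is the sum of the excesses. So decomposable graphs are feasible, and all strands of a decomposition have zero excess on tight pockets. On a near-tight pocket exactly one strand has positive excess; we call it \textbf{exceptional}.

A circuit that is a strand on inner vertices is \textbf{conformal} if it has zero excess on all tight pockets. For feasible $B$, this means that $B$ stays feasible when the edges of the circuit get weight $1-\varepsilon$ for a small $\varepsilon>0$.

\begin{lemma}\label{lem:uncross}
Let $(p,X)$ and $(q,Y)$ be pockets with bases $v$ and $w$.
\begin{enumerate}[(a)]
\item Suppose $w\notin X$. Put $(X',Y'):=(X\cap Y,X\cup Y)$ if $v\in Y$ or $p=q$, and $(X',Y'):=(X-Y,Y-X)$ otherwise. Then
\[ s(p,X')+s(q,Y')+2\kappa=s(p,X)+s(q,Y). \]
Here $\kappa$ counts the edges from $X-X'$ to those poles outside $X+p$ that are on the same side of the cut of $(q,Y)$ as $p$.
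\item Suppose $w\in X$ and $v\in Y$. Put $L:=X-Y-w$ and $R:=Y-X-v$. Then
\[ s(-q,L)+s(-p,R)+2\kappa=s(p,X)+s(q,Y). \]
Here $\kappa$ counts the edges from $(X\cap Y)+p+q$ to the vertices outside $X\cup Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the usual identities for $d(U\cap W)+d(U\cup W)$ and $d(U-W)+d(W-U)$ to $U=X+p$ and $W=Y+q$. In (b), also use $d(\{p\})=d(\{-p\})$ and $d(\{q\})=d(\{-q\})$.
\end{proof}

In case (a) we say that $Y'$ is obtained by \textbf{moving $X$} to the side of $p$.

\begin{definition}
Let $(p,X)$ be a pocket with base $v$. The \textbf{inner graph} $B[X]$ consists of the edges that meet $X$. Its inner vertices are those of $X$, the vertex $v$ is a terminal, and each rim edge ends at a new terminal of its own.

If the pocket is tight, the \textbf{contraction} $B/X$ is obtained by reattaching the rim edges from $X$ to $p$ and deleting $X$ with its other edges.
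\end{definition}

Pockets based at the new terminals have even slack at least $-1$, so they never violate feasibility.

\begin{lemma}\label{lem:split}
Let $(p,X)$ be tight. Then $B$ is feasible if and only if $B[X]$ and $B/X$ are. The ``if'' part also holds for edge-weighted graphs. If $B[X]$ and $B/X$ are decomposable, then so is $B$.
\end{lemma}
\begin{proof}
The slacks of $B/X$ are the slacks in $B$ of the pockets that have all of $X$ on the side of $p$. The slacks of $B[X]$ with base in $X+v$ are also slacks of $B$. Conversely, consider a pocket $(q,Y)$ of $B$ with base $w$. Apply \cref{lem:uncross}(a) if $w\notin X$, the same with the roles exchanged if $w\in X$ and $v\notin Y$, and \cref{lem:uncross}(b) otherwise. In each case $s(q,Y)$ is at least a slack of $B[X]$ plus a slack of $B/X$.

In a decomposition of $B[X]$, each rim edge lies on a normal strand, which joins it to $p$. All other strands are circuits inside $X+v$. A strand of $B/X$ uses at most one former rim edge, since all these edges end at $p$. Replace that edge by its normal strand.
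\end{proof}

Applying this replacement to a circuit $C$ of $B/X$ gives its \textbf{lift} $\hat C$.

\begin{definition}
A near-tight pocket \textbf{guards} an edge $a$ of a circuit $C$ if $a$ lies in its rim and $C$ is backward for it.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $B$ be feasible, let $(p,X)$ be tight with $B[X]$ decomposable, and let $C$ be a conformal circuit of $B/X$. Then $\hat C$ is conformal in $B$.

Suppose also that an edge $a$ of $C$ has a parallel edge with the same signs in $B$, and that $a$ is guarded on $\hat C$ by a pocket $(q,Y)$ with base $w\notin X$. Then $(q,Y-X)$ guards $a$ on $C$ in $B/X$.
\end{lemma}
\begin{proof}
Decrease the weights along $\hat C$ slightly. The pocket $(p,X)$ stays tight and both parts stay feasible, so \cref{lem:split} gives conformality.

Moving $X$ gives $s(p,X')+s(q,Y')+2\kappa=2$. Thus $\kappa\le1$, and $a$ remains in the rim of $(q,Y')$; otherwise both $a$ and its copy would count in $\kappa$. Both half-edges of $\hat C$ at $w$ are in the cut of $(q,Y)$, and at most one of them leads into $X$. Hence $\hat C$ has positive excess on $(q,Y')$. It follows that $s(q,Y')=2$, $\kappa=0$ and $(p,X')$ is tight.

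If $w\ne v$, then $\kappa=0$ shows that both half-edges at $w$ remain in the cut, and we are done. The same holds if $\hat C$ avoids $X$. Otherwise $w=v$ and $\hat C$ goes from $p$ into $X-X'$. Being conformal, it then avoids $X'$. Since $\kappa=0$, the rim edge of $X$ used by $\hat C$ has both ends on the side opposite to $p$. So this edge is not $a$, and in $B/X$ it belongs to the cut. Hence $C$ is backward.
\end{proof}

\section{From packings to doubled graphs}\label{sec:doubled}

\begin{definition}
A \textbf{doubled graph} is a bidirected graph whose edges are grouped into \textbf{pairs} of parallel edges. Each pair is either \textbf{plain}, with equal signs at each end, or a \textbf{connector}, with opposite signs at each end.

To \textbf{reverse} an edge is to change both of its signs. A \textbf{variant} of a doubled graph is a doubled graph obtained from it by reversing some edges that have no terminal end.
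\end{definition}

Summing signs shows that an even number of plain pairs leave any set of inner vertices. When forming $B[X]$ for a doubled graph, we attach both edges of a rim pair to the same new terminal. By this parity property, pockets at the new terminals still have non-negative slack.

\begin{theorem}[Decomposition theorem]\label{thm:decomp}
Every feasible doubled graph has a decomposable variant.
\end{theorem}

\begin{proof}[Proof of \cref{thm:main} from \cref{thm:decomp}]
Replace each edge by parallel unit edges. Join each $t\in T$ to a new vertex $\hat t$ by $cap(\delta(t))$ parallel edges. Make the vertices $\hat t$ the terminals and all old vertices inner. Now every inner vertex has even degree. Odd paths between the new terminals correspond to odd $T$-paths, and the maximum value $\nu$ is unchanged.

For inner $v$ and $Y\subseteq I-v$, let $E(v,Y)$ be the set of edges between $v$ and $Y$, and let $\rho(v,Y)$ be the size of the rim. Let $P_v$ consist of the vectors $\eta\in[-1,1]^{\delta(v)}$ with
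\[ \eta(\delta(v))=0\quad\text{and}\quad|\eta(E(v,Y))|\le\rho(v,Y)\ \text{ for all }Y\subseteq I-v. \]
Give the edges of each path of a maximum packing the values $+1,-1,\dots,+1$, and take the weighted sum. Since strands have non-negative excess, this gives a vector whose restriction to each $\delta(v)$ lies in $P_v$. Its total on the edges at terminals is $2\nu$.

Identify the terminals and replace $v$ by a separate end for each of its edges. For $F\subseteq\delta(v)$, let $f_v(F)$ be the minimum size of a cut between the ends of $F$ and the ends of $\delta(v)-F$. The function $f_v$ is submodular, and it changes by at most one when an edge is added to $F$. We have
\[ P_v=\{\eta:\ \eta(\delta(v))=0,\ \eta(F)\le f_v(F)\text{ for all }F\}. \]
Since inner degrees are even, $f_v(F)\equiv|F|\pmod 2$. So $\frac12(P_v+\mathbf 1)$ is the base polytope of a matroid with rank function $\frac12(f_v(F)+|F|)$.

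Take a variable $z_{v,e}\in[-1,1]$ for each half-edge. For all inner $v$ require
\[ (z_{v,e})_{e\in\delta(v)}\in P_v\qquad\text{and}\qquad(z_{u,e})_{e=uv\in\delta(v)}\in P_v . \]
After the map $z\mapsto\frac12(z+\mathbf 1)$, each of the two families of conditions defines a face of a matroid polytope. The vector found above gives a solution with $z_{u,e}=z_{v,e}$. By Edmonds' theorem there is a $\pm1$ solution in which the sum of $z_{u,e}+z_{v,e}$ over the edges $e=uv$ at terminals is at least $4\nu$.

Replace $e=uv$ by two edges, one with sign $z_{u,e}$ at both ends and one with sign $z_{v,e}$ at both ends. The result is a doubled graph in which pockets with inner bases have non-negative slack. A pocket $(\hat t^{\pm},Y)$ has non-negative slack trivially if $t\notin Y$, and otherwise its slack is at least $s(t^{\mp},Y-t)$. So the graph is feasible.

Take a decomposition of a variant. The signs at the terminals sum to at least $4\nu$, so at least $2\nu$ strands are paths with a tail at both ends. All edges are sinks or sources, and these alternate along a strand. Hence these paths are odd. Give each of them weight $\frac12$.
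\end{proof}

\section{Decomposing directed systems}\label{sec:systems}

A \textbf{directed system} is a bidirected graph with no sources and with only tails at the terminals. In this section we also allow \textbf{loops}, which are sinks with both ends at one inner vertex.

The strands of a system are its directed circuits and its forks. A \textbf{fork} is a sink together with two disjoint directed paths from terminals to its ends; for a loop, the two paths share only their last vertex. Any family of edge-disjoint forks covering all sinks extends to a decomposition, because the remaining arcs form a circulation.

By \eqref{eq:slack}, pockets with negative poles have non-negative slack, and directed circuits have zero excess on the tight ones. So we consider only positive poles and write $(w,Y)$ for $(w^+,Y)$. We have
\begin{equation}\label{eq:dir}
\tfrac12s(w,Y)=\#\{\text{rim arcs entering }Y\}-\#\{\text{sinks inside }Y+w\},
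\end{equation}
where loops at $w$ are not counted. \Cref{sec:notation} remains valid for these pockets. The only change is that loops at the bases turn \cref{lem:uncross}(b) into the inequality ``$\le$'', which is all we need. We separate the terminals whenever we form an inner graph.

\begin{definition}
A directed system is \textbf{guarded} if it has disjoint pairs of parallel edges with the following properties. The pairs cover all arcs that lie on directed circuits. Each pair is a \textbf{link} (an arc and a sink) or a \textbf{twin} (two arcs with the same direction). Every twin arc of every conformal circuit is guarded on that circuit by some pocket.
\end{definition}

\begin{theorem}\label{thm:system}
Every feasible guarded directed system is decomposable.
\end{theorem}

We use induction on $|I|$ and then on the number of arcs. Isolated inner vertices and edges between terminals can be discarded. We first contract tight pockets, then treat systems without circuits, and finally remove a link.

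Call a near-tight pocket \textbf{active} if some directed circuit is backward for it.

\begin{lemma}\label{lem:active}
If $(w,Y)$ is active and $(v,X)$ is tight or active, then $w\notin X$ or $v\notin Y$.
\end{lemma}
\begin{proof}
Suppose otherwise and apply \cref{lem:uncross}(b). A circuit that is backward for $(w,Y)$ leaves $w$ either to a vertex outside $X\cup Y$ or into $L$. In the first case this arc and its partner contribute 4 to $2\kappa$. In the second case the circuit leaves $L$ by a rim arc of $(w^-,L)$. This arc and its partner give $s(w^-,L)\ge4$ by \eqref{eq:slack}. If $(v,X)$ is active, it contributes another 4 in the same way. But the right-hand side has only 2 for each active pocket.
\end{proof}

\subsection{Tight pockets}

Suppose $(v,X)$ is tight and $\varnothing\ne X\ne I$. Both $B[X]$ and $B/X$ are feasible and have fewer inner vertices. By induction and \cref{lem:split}, it suffices to show that they are guarded with the inherited pairs.

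A conformal circuit of $B[X]$ is conformal in $B$, by the weighted form of \cref{lem:split}. Let $(w,Y)$ guard one of its twin arcs in $B$. Then $w\in X$, so $v\notin Y$ by \cref{lem:active}. \Cref{lem:uncross}(a) gives $s(w,X\cap Y)\le2$, and so $(w,X\cap Y)$ guards the same arc. Thus $B[X]$ is guarded, and hence decomposable.

Now let $a$ be a twin arc of a conformal circuit $C$ of $B/X$, and let $(w,Y)$ guard $a$ on $\hat C$. By \cref{lem:lift} we only have to exclude $w\in X$. In that case $v\notin Y$ as before, and
\[ s(v,X\cup Y)+s(w,X\cap Y)+2\kappa=2 . \]
The strand $A$ of $B[X]$ used by $\hat C$ is backward for $(w,X\cap Y)$. So it is exceptional for this pocket, $\kappa=0$, and $(v,X\cup Y)$ is tight. The last arc of $A$ therefore starts in $X-Y$ (possibly at $w$) and ends outside $X\cup Y$. By conformality, $\hat C$ does not return to $X\cup Y$. So no edge of $C$ has an end in $Y$, contrary to the choice of $(w,Y)$.

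From now on, the only possible non-empty tight pockets are of the form $(t,I)$ with $t$ a terminal. In particular, all directed circuits are conformal.

\subsection{Systems without circuits}

Suppose there is no directed circuit. Choose an inner vertex $v$ with no outgoing arc, and a sink $vq$. There is an arc $xv$ with $x\ne q$. Indeed, otherwise more than half of the half-edges at $v$ lead to $q$, and $s(q,\{v\})<0$.

Suppose that $q$ is a terminal and that $(t,I)$ is tight for some terminal $t\ne q$. Such a $t$ is unique, as it carries half of the edges between the terminals and $I$. In this case we choose $x\in I+t$. This is possible, since otherwise more than half of the half-edges at $v$ lead to terminals other than $t$, and $s(t,I-v)<s(t,I)=0$.

Replace $xv$ and $vq$ by a sink $xq$. No slack drops by more than 2, and by the choice of $x$ the tight pockets keep their slack. So the new system is decomposable by induction. Since $v$ has no outgoing arc, the fork of $xq$ can contain $v$ only as the end $q$. Restoring the two edges therefore gives a fork again.

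\subsection{Removing a link}

Given a link with arc $vu$, let $B'$ be obtained by replacing both of its edges with one loop at $v$.

\begin{lemma}\label{lem:kempe}
Suppose that $B'$ is decomposable. Suppose also that in every decomposition of $B'$, either the fork $P$ of the new loop contains $u$, or some fork contains $u$ but not $v$. Then $B$ is decomposable.
\end{lemma}
\begin{proof}
If $P$ contains $u$ in some decomposition, cut its branch at $u$ and use the sink of the link instead of the loop. So assume that this never happens. Take a decomposition whose forks have as few arcs as possible, and let $Q$ be a fork that contains $u$ but not $v$. If $Q$ has a loop at $z$, temporarily replace the loop and the last arc $xz$ of one branch by a sink $xz$. Let $\tau$ be the sink of $Q$.

Colour the arcs of $P$ red and the edges of $Q$ blue. Match their half-edges as follows.
\begin{itemize}
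\item At an inner vertex of both forks, match head with head and tail with tail.
\item At any other inner vertex, except $u$ and $v$, match its two half-edges.
\item Match the two red half-edges at terminals with the two blue ones, so that half-edges at the same terminal are matched.
\end{itemize}
The edges split into closed trails and two open trails. The ends of the open trails are the four half-edges at $u$ and $v$. Exchange the colours along a trail that starts at $u$. Afterwards each colour still uses two distinct terminals. It also has one head and one tail, or nothing, at each inner vertex other than $u$ and $v$.

Suppose the trail ends at $v$. Then each colour has one head at $v$ and one half-edge at $u$. Give the sink of the link to the colour with a head at $u$, and the arc $vu$ to the other colour. Each colour now contains a path between two terminals, and such a path must contain a sink. So we get two edge-disjoint forks that cover the sink of the link and $\tau$. Together with the other forks they give a decomposition of $B$.

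Suppose the trail returns to $u$. Tracing the two red arcs back from $v$ gives a fork for the loop, which uses both red terminals. Hence $\tau$ is blue and lies in a blue fork. This gives another decomposition of $B'$. The vertex $u$ is now red. By our assumption it is not on the red fork, so it lies on a red directed circuit. Thus the new forks have fewer arcs, a contradiction.
\end{proof}

In passing from $B$ to $B'$, the slack of $(w,Y)$ changes in only two cases. It drops by 2 if $w\notin\{u,v\}$ and $Y$ contains exactly one of $u,v$. It grows by 2 if $w=v$ and $u\in Y$. So $B'$ is feasible. It remains to choose the link so that $B'$ is guarded and the second hypothesis of \cref{lem:kempe} holds.

\textbf{Case 1}: no twin arc lies on a directed circuit. A directed circuit of length two can be deleted, as this lowers each slack by at most 2 and does not affect the pockets $(t,I)$. So assume there is none.

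Let $K$ be a strong component containing a circuit. Let $v$ have the minimum out-degree $m$ within $K$, and take an arc $vu$ in $K$. Clearly $B'$ is guarded. The links of the arcs leaving $u$ within $K$ provide at least $m$ sinks $ux$ with $x\in K-v$. If the fork of such a sink contains $v$, then it uses an arc of $K$ leaving $v$. In $B'$ there are only $m-1$ such arcs. So one of these forks avoids $v$.

\textbf{Case 2}: some twin arc lies on a directed circuit. Then active pockets exist. Choose an active pocket $(u,Y)$ with $|Y|$ minimum. Let $vu$ and $b$ be the arcs at $u$ of a circuit that is backward for it, so that $v\in Y$.

We claim that $vu$ belongs to a link. Suppose it belongs to a twin. Let $Y^*$ consist of the vertices of $Y$ from which $v$ is reachable within $Y$. If no arc goes from $u$ to $Y^*$, then all arcs entering $Y^*$ are rim arcs of $(u,Y)$. Flow conservation on $Y^*$ and \eqref{eq:dir} then give $s(u,Y-Y^*)\le s(u,Y)-4<0$, which is impossible. So $vu$ lies on a directed circuit inside $Y+u$. On this circuit it is guarded by an active pocket $(w,Y_1)$ with $w\in Y$. \Cref{lem:active} gives $u\notin Y_1$. As $(u,Y\cup Y_1)$ is not tight, \cref{lem:uncross}(a) shows that $(w,Y\cap Y_1)$ is active. This contradicts the choice of $Y$.

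Remove the link of $vu$. By \cref{lem:active}, no active pocket of $B$ with base $v$ contains $u$. So no active pocket gains slack, and $B'$ is guarded. The pocket $(u,Y)$ is still near-tight.

Take a decomposition of $B'$ in which $P$ avoids $u$. Then $P$ is exceptional for $(u,Y)$. We show that $b$ or its partner lies on a fork. This is clear for a link. For a twin, suppose that both arcs lie on circuits $C_1,C_2$ of the decomposition. Then $C_1$ is conformal, and it is exceptional for a pocket that guards $b$ on it. So $b$ enters this pocket, and by \eqref{eq:dir} the circuit $C_2$ has positive excess as well. This is impossible.

The fork so obtained has zero excess on $(u,Y)$, and its tail at $u$ leads outside $Y$. Hence it avoids $Y$, and in particular $v$. This completes the proof of \cref{thm:system}.

\section{Decomposing doubled graphs}\label{sec:decomp}

We prove \cref{thm:decomp} by induction on $|I|$. Throughout this section, the theorem and the lemmas of the section are assumed for graphs with fewer inner vertices. In \cref{sec:robust,sec:acyclic} we find a variant whose plain pairs are acyclic. In \cref{sec:reduced} we contract it to a guarded directed system.

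\subsection{Robust vertices}\label{sec:robust}

Let $x$ be an inner vertex. Call a vector $\eta$ on the pairs at $x$, with entries $0,\pm1$ and sum zero, \textbf{admissible} if the following holds for all $Y\subseteq I-x$: the sum of $\eta$ over the pairs from $x$ to $Y$ is, in absolute value, at most the number of rim pairs. The pockets based at $x$ have non-negative slack exactly when the vector of mean signs at $x$ is admissible. Call $x$ \textbf{robust} if every such vector that vanishes on the connectors is admissible.

In the next two paragraphs we regard pairs as unit edges and identify all terminals. By the max-flow min-cut theorem, $\eta$ is admissible if and only if the supplies $\eta(e)$, placed at the other ends of the pairs $e$ at $x$, can be routed without using $x$.

Call $Y\subseteq I-x$ \textbf{closed} at $x$ if all its rim pairs extend to edge-disjoint paths that run outside $Y$ and end at $x$. In this case any flow in $B[Y]$ extends along these paths. So \emph{admissibility at a vertex of $Y$ is the same in $B[Y]$ and in $B$}. In a feasible graph, the set of a tight pocket based at $x$ is closed, since the flow routing the signs at $x$ saturates its rim in one direction.

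\begin{lemma}\label{lem:robust}
Every feasible doubled graph has a feasible variant in which all inner vertices are robust.
\end{lemma}
\begin{proof}
Take a feasible variant with a maximal set of robust vertices, and suppose that $x$ is not robust. Among the feasible variants with the same robust set, take one with the fewest plain pairs at $x$.

We first find a set $Y$, closed at $x$, that is joined to $x$ by more plain pairs than it has rim pairs. Call a tight pocket $(p,Y)$ with base $x$ \textbf{mixed} if a plain pair joins $-p$ to $Y$. If mixed pockets exist, take one with $|Y|$ minimum.

Otherwise let $Y_0$ be a set at which admissibility fails for a vector vanishing on the connectors. Drop the connectors at $x$ and identify the terminals. Split $x$ into $x_1$, which keeps the plain pairs going to $Y_0$, and $x_2$, which keeps the other plain pairs. Both degrees exceed the number of rim pairs of $Y_0$, and hence exceed the size of a minimum $x_1$--$x_2$ cut. Let $Y+x_i$ be the shore of such a cut that avoids the terminals. Then $x_i$ has more pairs going to $Y$ than $Y$ has rim pairs, and a maximum flow shows that $Y$ is closed.

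The graph $B[Y]$ is feasible and has fewer inner vertices. Replace it by a decomposable variant. This changes no sign outside $Y$, and $B$ stays feasible. Whenever two strands use the two edges of a connector at $x$, join them there. The resulting chains end at plain edges at $x$ or at rim edges. By the choice of $Y$, some chain has both ends at plain edges at $x$. The signs at $x$ alternate along the chain, so these two ends have opposite signs.

Reverse all edges of this chain. Two plain pairs at $x$ become connectors, and the other pairs at $x$ keep their mean signs. The graph $B[Y]$ remains decomposable. So feasibility can fail only at a formerly tight pocket $(q,Y_1)$ based at $x$, where the chain's end at $-q$ leads into $Y_1$ and its end at $q$ does not. Such a pocket is mixed, so $(p,Y)$ was a smallest mixed pocket. By \cref{lem:uncross}(a), the pocket $(p,Y\cap Y_1)$ if $q=p$, or $(p,Y-Y_1)$ if $q=-p$, was tight. It was a smaller mixed pocket, a contradiction. So the new variant is feasible.

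Finally, apply the lemma to the new $B[Y]$ to make all vertices of $Y$ robust. No vertex has lost robustness and $x$ has fewer plain pairs. This contradicts our choice.
\end{proof}

\subsection{Acyclic variants}\label{sec:acyclic}

Call a doubled graph \textbf{acyclic} if its plain pairs between inner vertices contain no source and no directed circuit.

\begin{lemma}\label{lem:acyclic}
Every feasible doubled graph has a feasible variant that becomes acyclic after switching some inner vertices.
\end{lemma}
\begin{proof}
Among the feasible variants in which all inner vertices are robust, take one with the fewest plain pairs. Form a digraph on the poles of inner vertices: a plain pair between $p$ and $q$ gives the arcs $p\to-q$ and $q\to-p$.

Suppose this digraph has a directed circuit. For each arc of the circuit, reverse one edge of the corresponding pair. This gives a variant in which connectors remain connectors. By robustness it is feasible, and its inner vertices are still robust. Some pair is used only once, and so becomes a connector. Otherwise the map $p\mapsto-p$ would be a reflection of the circuit that fixes no vertex and no arc. This contradicts minimality.

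So the digraph has a topological numbering $f$. The function $\pi(p):=f(p)-f(-p)$ is nowhere zero, satisfies $\pi(-p)=-\pi(p)$, and increases along arcs. Switch so that $\pi(v^+)<0$ for all inner $v$. Then no plain source remains between inner vertices, and $\pi(v^+)$ increases along plain arcs.
\end{proof}

Let $B$ be acyclic and $w$ inner. Suppose the rim of a pocket on $Y$ with base $w$ has $c$ connectors, $o$ plain pairs with tails in $Y$, and $i$ plain pairs with heads in $Y$. Suppose $k$ plain sink pairs lie inside $Y+w$. Then \eqref{eq:slack} reads
\begin{equation}\label{eq:acyc}
s(w^-,Y)=2c+4o+4k,\qquad s(w^+,Y)=2c+4i-4k .
\end{equation}

\begin{lemma}\label{lem:mutual}
Let $B$ be feasible and acyclic, and let $(v^+,X)$ and $(w^+,Y)$ be tight with $w\in X$ and $v\in Y$. Then the rim of $(v^+,X)$ contains no connector, and no plain pair with tails in $X-Y-w$.
\end{lemma}
\begin{proof}
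In \cref{lem:uncross}(b) we get $s(w^-,L)=s(v^-,R)=\kappa=0$. A rim pair of $(v^+,X)$ lies in the rim of $(w^-,L)$, or lies in the rim of $(v^-,R)$, or leaves $X\cup Y$ from $(X\cap Y)+w$. In the last case a connector would contribute to $\kappa$. Now use \eqref{eq:acyc}.
\end{proof}

\subsection{Reduced graphs}\label{sec:reduced}

Call a feasible doubled graph \textbf{reduced} if in each of its feasible variants every connector lies in the rim of a tight pocket. Equivalently, no connector can be deleted from a feasible variant without losing feasibility.

\begin{lemma}\label{lem:reduced}
Every reduced acyclic doubled graph $B$ is decomposable.
\end{lemma}

The proof occupies the rest of this subsection. We may assume $I\ne\varnothing$.

Let $(p,X)$ be tight with base $v$ and $X\ne I$. Then $B[X]$ is acyclic, and it is reduced. Indeed, a rim connector cannot be deleted from it, because $(p,X)$ is tight. If another connector could be deleted from a variant of $B[X]$, then by \cref{lem:split} it could be deleted from a variant of $B$. So $B[X]$ is decomposable by induction.

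We record one more consequence for the case $p=v^+$ with $v$ inner:
\begin{quote}
$(*)$ Every connector inside $X+v$ lies in the rim of a tight pocket $(z^+,X_1)$ with $X_1\subseteq X$ and $z\in X+v$.
\end{quote}
Such a connector lies in the rim of a tight pocket of $B[X]$. Negative poles of $X+v$ are excluded by \eqref{eq:acyc}. New terminals are excluded because an even number of plain pairs leave $X_1$.

Consider families of tight pockets $(p,X_p)$ with distinct poles $p$, where each $p$ is a positive pole of an inner vertex or a pole of a terminal. We require that the sets $X_p$ be disjoint, contain none of the bases, and not cover $I$. Choose such a family covering as many vertices as possible, and write $X_v$ for $X_{v^+}$. Separate the terminals and contract all these pockets. Call the resulting feasible graph $D$. By \cref{lem:split}, it suffices to decompose $D$.

A tight pocket of $D$ expands to a tight pocket of $B$. So, by maximality, $D$ has no non-empty tight pocket with a positive pole at an inner vertex. A non-empty tight pocket based at a terminal must contain all inner vertices of $D$.

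Suppose a connector of $B$ has both ends at inner vertices of $D$. It lies in no rim of a tight pocket of $D$. For negative poles this follows from \eqref{eq:slack}, since contraction only turns heads into tails. So the connector can be deleted from $D$, and by \cref{lem:split} from $B$. This is impossible.

Hence $D$ is a directed system. Each of its pairs between inner vertices consists of two sinks, or is a twin coming from a plain pair, or is a link coming from a connector. All directed circuits of $D$ are conformal. By \cref{thm:system}, it remains to show that $D$ is guarded.

Let $a$ be a twin arc of a directed circuit $Z$ of $D$. We lift $Z$ through all contractions to a circuit $\hat Z$ of $B$, which is conformal by \cref{lem:lift}. If $a$ is a rim edge of some $X_v$, then its tail in $B$ lies in $X_v$, and we choose the strand for $a$ by the following lemma. All other strands are chosen arbitrarily.

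\begin{lemma}[see \cref{app:strand}]\label{lem:strand}
Let $(v^+,X)$ be tight with $v$ inner, and let $a$ be a plain rim pair with tails in $X$. Then some decomposition of $B[X]$ has a strand through $a$ that is not backward for any near-tight pocket $(w^+,Y)$ with $w\in X$, $Y\subseteq X$ and $a$ in its rim.
\end{lemma}

Reverse $\hat Z$. A slack drops by 2 if $\hat Z$ is backward for the pocket, and does not drop otherwise. By conformality we get a feasible variant, in which the pair of $a$ is a connector. As $B$ is reduced, $a$ lies in the rim of a pocket $(q,Y)$ that is tight in this variant. This pocket was not tight in $B$, since then $\hat Z$ would be normal for it and reversal would increase its slack. Hence $(q,Y)$ guards $a$ on $\hat Z$ in $B$. Let $w$ be its base.

\begin{lemma}[see \cref{app:base}]\label{lem:base}
The vertex $w$ lies in none of the sets $X_p$.
\end{lemma}

Repeated use of \cref{lem:lift} now gives a pocket of $D$ with pole $q$ that guards $a$ on $Z$. If $q=w^-$, then $Z$ enters this pocket from $w$ and leaves it by a rim arc. That arc and its partner make the slack at least 4, by \eqref{eq:slack}. So $q=w^+$. Thus $D$ is guarded, and \cref{lem:reduced} follows.

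\subsection{Concluding the proof}

\begin{proof}[Proof of \cref{thm:decomp}]
For a fixed number of inner vertices, use induction on the number of pairs. Suppose $B$ is not reduced. Delete a connector from a suitable variant so that feasibility is preserved, and apply induction. Then add the connector back. It is a strand of length two, or two strands if both its ends are terminals.

If $B$ is reduced, then so are its feasible variants and their switchings. \Cref{lem:acyclic} provides one that is acyclic, and \cref{lem:reduced} decomposes it. Switching back gives the required variant.
\end{proof}

\appendix

\section{Proof of \cref{lem:strand}}\label{app:strand}

Call the near-tight pockets in the statement \textbf{$a$-pockets}. In any decomposition of $B[X]$, the two strands through $a$ end at $v^+$. We traverse them from $a$ towards $v$.

Suppose such a strand is normal or backward for an $a$-pocket $(w^+,Y)$. Then it stays in $Y$ until it reaches $w$, and it never returns to $Y$. It arrives at $w$ by a tail if it is normal, and by a head if it is backward.

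\begin{lemma}\label{lem:interval}
Suppose a strand $A$ through $a$ arrives at $y\in X$ by a head. Then there is a tight pocket $(z^+,X_1)$, with $y\in X_1\subseteq X$, such that $A$ enters $X_1$ by a connector before $y$ and reaches $z$ after $y$.
\end{lemma}
\begin{proof}
For each connector $e$ used by $A$, fix a pocket $(z_e^+,X_e)$ as in $(*)$. The strand $A$ is normal for it, so it meets $X_e$ exactly between $e$ and $z_e$. It arrives at $z_e$ by a tail if $z_e$ follows $e$, and by a head if $z_e$ precedes $e$.

Let $y$ be the first vertex for which none of these pockets works. The strand arrives at its first inner vertex by a tail, so it uses a source before $y$. Let $e$ be the last such source. It belongs to a connector, because $B$ is acyclic. From $e$ up to $y$, all arrivals are by heads. So if $z_e$ followed $e$, it would follow $y$, and $X_e$ would work.

Hence $z_e$ precedes $e$ and is reached by a head. By the choice of $y$, we have $z_e\in X_{e'}$ for a connector $e'$ before $z_e$, with $z_{e'}$ after $z_e$. The vertex $z_{e'}$ is reached by a tail and does not follow $y$, so it precedes $e$. Thus $z_{e'}\in X_e$, contrary to \cref{lem:mutual}.
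\end{proof}

\begin{proof}[Proof of \cref{lem:strand}]
Suppose the lemma fails. Choose a decomposition, a strand $A$ through $a$, and an $a$-pocket $(w^+,Y)$ as follows: $A$ is backward for $(w^+,Y)$, it is not backward for any $a$-pocket whose base precedes $w$, and $|Y|$ is maximum subject to this. The other strand $A'$ through $a$ is normal for $(w^+,Y)$.

We construct a decomposition with a strand $A^*$ through $a$ that is normal for $(w^+,Y)$ and is not backward for any $a$-pocket based at $w$ or earlier. We shall not change which half-edges follow each other at $w$.

Consider the $a$-pockets with base before $w$ on $A$ for which $A$ is normal and $A'$ is normal or backward. They include every $a$-pocket with base before $w$ on $A'$ for which $A'$ is backward. So if there are none, take $A^*=A'$. Otherwise let $(y^+,Y_0)$ be one whose base comes last on $A$. The bases of these pockets occur in the same order on $A$ and on $A'$. Hence $A'$ is not backward for any $a$-pocket based strictly between $y$ and $w$.

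\textbf{Case 1}: $A'$ is normal for $(y^+,Y_0)$. Exchange the parts of $A$ and $A'$ after $y$. The parts before $y$ lie in $Y_0$ and the parts after $y$ avoid it, so we obtain two strands. Let $A^*$ be the one that begins as $A$.

In the remaining cases $A'$ is backward for $(y^+,Y_0)$. Apply \cref{lem:interval} to $A'$ and $y$, obtaining $(z^+,X_1)$. Note that $z\notin Y_0+y$ and that the tail of $a$ lies in $Y_0-X_1$. The strand $A$ contains $y\in X_1$, so it is normal for $(z^+,X_1)$ and reaches $z$ after $y$, by a tail. In particular, $z\ne w$.

\textbf{Case 2}: $z$ precedes $w$ on $A$. Then $z\in Y$, so $z$ also precedes $w$ on $A'$. Exchange the parts of $A$ and $A'$ after $z$. The parts before $z$ lie in $Y_0\cup X_1$ and the parts after $z$ avoid this set. Again let $A^*$ be the strand that begins as $A$.

\textbf{Case 3}: $z$ follows $w$ on $A$. Then $w\in X_1$. The plain pair $a$ and a connector both leave $Y_0-X_1$. By parity, so does a third pair. The strands $A$ and $A'$ use only four of these edges, so some other strand $R$ uses one.

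The strand $R$ has zero excess on $(y^+,Y_0)$ and on $(w^+,Y)$, since $A'$ and $A$ are exceptional for these pockets. It is not confined to $Y_0+y$, for then it would enter $X_1$ by a rim edge and so visit $z$. Hence $R$ is normal for $(y^+,Y_0)$. Traversed from $Y_0-X_1$ towards $y$, it enters $X_1$, arrives at $y$ by a tail, and continues in $X_1-Y_0$ until it arrives at $z$ by a tail. Since $y\in Y$ and $z\notin Y+w$, the strand $R$ is also normal for $(w^+,Y)$. So it passes through $w$ between $y$ and $z$, arriving by a tail.

Exchange the $y$--$z$ segments of $A$ and $R$. Their interiors lie in $X_1-Y_0$, which the other parts of these strands avoid, so we obtain strands again. Let $A^*$ be the one through $a$. Suppose $A^*$ is backward for an $a$-pocket based between $y$ and $w$. Then $R$ was exceptional for this pocket, so both $A$ and $A'$ were normal for it. Its base lies in $Y-Y_0-y$, hence between $y$ and $w$ on $A$. This contradicts the choice of $y$.

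So $A^*$ exists in all cases. As the lemma fails, $A^*$ is backward for some $a$-pocket $(w_1^+,Y_1)$; take the first such base $w_1$. Then $w\in Y_1$ and $w_1\notin Y$. The pocket $(w^+,Y\cap Y_1)$ is not tight, because $A$ uses its rim edge $a$ and is not normal for it. By \cref{lem:uncross}(a), $s(w_1^+,Y\cup Y_1)\le2$. Hence $(w_1^+,Y\cup Y_1)$ is an $a$-pocket for which $A^*$ is backward. It is larger than $Y$, a contradiction.
\end{proof}

\section{Proof of \cref{lem:base}}\label{app:base}

Suppose $w$ lies in one of the sets $X_p$. Since $\hat Z$ contains $w$ and no terminal, this set is $X:=X_v$ for an inner vertex $v$. Let $A$ be the strand of $B[X]$ used by $\hat Z$, traversed from $v$, and let $\ell$ be its last edge. The other end of $\ell$ is a vertex of $D$, and $\ell$ has a head there. So the pair of $\ell$ is a connector, or is plain with tails in $X$.

\textbf{Case 1}: $v\notin Y$. By \cref{lem:uncross}(a),
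\[ s(v^+,X\cup Y)+s(q,X\cap Y)+2\kappa=2 . \]
The half-edge of $\hat Z$ at $-q$ leads into $Y$. If it leads into $Y-X$, then $\kappa\ge1$. Otherwise $\hat Z$ is backward for $(q,X\cap Y)$, and this pocket has slack at least 2. In either case $(v^+,X\cup Y)$ is tight.

Moving the other sets $X_p$ turns it into a tight pocket of $D$ with pole $v^+$, which must be empty. So $X\cup Y$ contains no vertex of $D$. By conformality, $\hat Z$ meets $X\cup Y$ only along $A$. As $a$ is an edge of $Z$ with an end in $Y$, we get $a=\ell$. So $(q,X\cap Y)$ is near-tight, has $a$ in its rim, and $A$ is backward for it. By \eqref{eq:acyc}, $q=w^+$. This contradicts the choice of $A$ by \cref{lem:strand}.

\textbf{Case 2}: $v\in Y$. Put $M:=X\cap Y$, $L:=X-Y-w$ and $R:=Y-X-v$, and let $O$ be the set of vertices outside $X\cup Y$. By \cref{lem:uncross}(b),
\[ s(-q,L)+s(v^-,R)+2\kappa=2 . \]
The half-edge of $\hat Z$ at $q$ leads outside $Y$. There are two possibilities:
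\begin{enumerate}[(i)]
\item it leads into $O$, so that it belongs to $\ell$ and $\kappa=1$;
\item it leads into $L$, so that $A$ is backward for $(-q,L)$ and $s(-q,L)=2$.
\end{enumerate}
In both cases $(v^-,R)$ is tight and no other edge counts in $\kappa$.

By \eqref{eq:acyc}, the rim of the near-tight pocket $(q,Y)$ contains a connector $g$. It has no end in $R$, again by \eqref{eq:acyc}. It has no end in $O$, since it would then count in $\kappa$. So $g$ joins $M+v$ to $L$.

We claim that $q=w^-$, that $A$ runs inside $Y$ before $w$, and that its inner vertices after $w$ lie in $L$.

In case (i), the pocket $(-q,L)$ is tight and has $g$ in its rim, so $-q=w^+$. Moreover, $A$ avoids $L$, and the claim follows.

In case (ii), $A$ meets $L$ in one segment, from $w$ to a rim edge. Suppose that this edge is not $\ell$. Then $\ell$ goes from $M+w$ to $R$, and by conformality $\hat Z$ stays in $R$ until it reaches $v$. No edge of $Z$ would then lie in the rim of $(q,Y)$, which is false. So the rim of $L$ contains both $g$ and $\ell$. By \eqref{eq:acyc} we get $s(w^-,L)\ge4$, and therefore $-q=w^+$. The claim follows.

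Thus $s(w^-,Y)=2$. By \eqref{eq:acyc}, no plain sink lies inside $Y+w$ and no plain rim pair has tails in $Y$. The strand $A$ arrives at $w$ from $Y$ by an edge $h$ with a tail at $w$. If the pair of $h$ were plain, we could follow plain arcs from $w$ indefinitely inside $Y+w$ and find a directed circuit. So it is a connector. Let $(z^+,X_1)$ be a pocket given for it by $(*)$. Then $z\ne w$, and $A$ meets $X_1$ exactly between $h$ and $z$.

Suppose $z$ precedes $w$. Then $z\in Y$ and $w\notin X_1$, so
\[ s(w^-,Y\cup X_1)+s(z^+,X_1\cap Y)\le2 . \]
The circuit $\hat Z$ is backward for the first pocket, so the second is tight. But the second has a connector in its rim and contains no plain sink. This contradicts \eqref{eq:acyc}.

So $z$ follows $w$. Then $w\in X_1$ and $z\in L$, and
\[ s(z^+,X_1\cup Y)+s(w^-,X_1\cap Y)+2\kappa=2 . \]
Here $h$ joins $Y-X_1$ to $w^+$, so it counts in $\kappa$. Hence $(z^+,X_1\cup Y)$ is tight. It contains $v$, and $z\in X$, so \cref{lem:mutual} applies to $(v^+,X)$ and this pocket. It follows that the pair of $\ell$ is plain, and that its tails do not lie in $X-X_1-Y-z$. That set contains all inner vertices of $A$ after $z$, so the tail of $\ell$ is at $z$. But $A$ arrives at $z$ by a tail and must leave by a head. This contradiction proves the lemma. \qed

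\end{document}
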